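\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tg}{\tilde g}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Singular values of sparse random rectangular matrices:\\
Counting outliers by inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the centered bi-adjacency matrix of a bipartite Erd\H{o}s--R\'enyi
graph whose degrees are of logarithmic order. Dumitriu, Wang, Wang and Zhu
matched its singular values outside the Mar\v{c}enko--Pastur bulk with the
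vertices of extreme degree. We give a short, self-contained proof with the same
error bound. A triangular change of variables and Sylvester's law of inertia
count the outliers on both sides of the bulk at once. The proof uses no pruned
graph, no tridiagonalization and no eigenvector delocalization, and it removes
the technical assumption previously needed at the left edge. We also show by an
example that the cutoff separating the outliers from the other singular values
must carry an error term, which the original statement omits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extreme singular values of a dense random rectangular matrix converge to the
edges of the Mar\v{c}enko--Pastur (MP) law \cite{BY}. For the bi-adjacency
matrix of a random bipartite graph this remains true, after centering, as long
as the degrees grow faster than the logarithm of the number of vertices
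\cite{DZ}. At logarithmic degree, some vertices have far more or far fewer
neighbors than average. Dumitriu, Wang, Wang and Zhu \cite{DWWZ} showed that
these vertices create outliers, and located them. The purpose of this paper is
to give a simpler proof of their result.

\subsection{Formulation of the problem}
Let $G$ be the random graph on $V=V_1\sqcup V_2$, with $|V_1|=n$, $|V_2|=m$ and
$N=n+m$, in which each pair in $V_1\times V_2$ is an edge independently with
probability $p$. We always work in the following regime.

\begin{assumption}[Critical regime]
For fixed $\gamma\ge1$ and $b>0$, we have $n=\lfloor\gamma m\rfloor$,
$p=d/\sqrt{mn}$ and $d=b\log N$.
\end{assumption}

With $A$ the adjacency matrix of $G$, put
\begin{equation}\label{eq:model}
Y=\frac{A}{\sqrt d},\qquad
H=Y-\E Y=\begin{bmatrix}0&X\\X^*&0\end{bmatrix},\qquad
\alpha_x=\sum_{y\in V}|Y_{xy}|^2 .
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_m$ be the singular values of $X$. Write
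\[
q=\gamma^{1/4},\qquad \mu_1=q^{-2},\qquad \mu_2=q^2,\qquad
e_\pm=q\pm q^{-1},\qquad \xi=\sqrt{\frac{\log d}{d}} .
\]
The \emph{bulk} is $[e_-,e_+]$. For $x\in V_i$ let $\mu_x=\mu_i$. Then
$\E\alpha_x=\mu_x+O(1/N)$, and we call
\[
t_x=\alpha_x-\mu_x
\]
the \emph{deviation} of $x$. The problem is to read off the singular values
outside the bulk from the deviations.

\subsection{Thresholds for outlier singular values}
Let $I_\mu(t)=\int_0^t\log(1+u/\mu)\,du=(\mu+t)\log(1+t/\mu)-t$. The three
thresholds of \cite{DWWZ} are
\[
r_1^\star=1/I_{\mu_1}(1),\qquad r_2^\star=1/I_{\mu_2}(1),\qquad
l_2^\star=1/I_{\mu_2}(-1).
\]
Statements about the left edge are made for $\gamma>1$, since otherwise $e_-=0$.

\begin{theorem}[Emergence of outliers]\label{thm:emergence}
In each case below there are $\nu,\varepsilon>0$ such that the conclusion holds
with probability at least $1-N^{-\nu}$ for large $N$.
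\begin{enumerate}
\item If $b>r_2^\star$, then $\lambda_1=e_++o(1)$. If $b<r_2^\star$, then
$\lambda_1>e_++\varepsilon$.
\item Let $\gamma>1$. If $b>l_2^\star$, then $\lambda_m=e_-+o(1)$. If
$b<l_2^\star$, then $\lambda_m<e_--\varepsilon$.
\end{enumerate}
\end{theorem}

\subsection{Quantitative description of the outliers}
Define
\[
E(s)=s+s^{-1}+\mu_1+\mu_2,\qquad
\Lambda(s)=\sqrt{E(s)}\quad\text{for }s\in[-\mu_2,-1]\cup[1,\infty).
\]
The function $\Lambda$ is increasing and $\Lambda(\pm1)=e_\pm$. In the notation
of \cite{DWWZ}, $\Lambda(t_x)$ is $\Lambda_{q^{-1}}(\alpha_x)$ on $V_1$ and
$\Lambda_q(\alpha_x)$ on $V_2$. Let
\begin{align*}
\cR_i&=\{x\in V_i:\ t_x\ge1,\ \Lambda(t_x)\ge e_++\xi^{1/4}\},\qquad
\cR=\cR_1\cup\cR_2,\\
\cL&=\{x\in V_2:\ t_x\le-1,\ \Lambda(t_x)\le e_--\xi^{1/4}\}.
\end{align*}
Let $\tau_j^+$ be the $j$-th largest deviation in $V$, and $\tau_j^-$ the $j$-th
largest in $V_2$. A statement holds \emph{with very high probability} if, for
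every $\nu>0$, its constants can be chosen so that it has probability at least
$1-N^{-\nu}$ for large $N$.

\begin{theorem}[Right edge]\label{thm:right}
With very high probability:
\begin{enumerate}
\item $|\lambda_j-\Lambda(\tau_j^+)|\le C\xi$ for $1\le j\le|\cR|$;
\item $\lambda_j\le e_++\xi^{1/4}+C\xi$ for $|\cR|<j\le m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Left edge]\label{thm:left}
Let $\gamma>1$. With very high probability:
\begin{enumerate}
\item $|\lambda_j^2-\Lambda(\tau_j^-)^2|\le C\xi$ for $m-|\cL|<j\le m$;
\item $\lambda_j\ge e_--\xi^{1/4}-C\xi$ for $1\le j\le m-|\cL|$.
\end{enumerate}
If $b>q^{-2}$, then for some $\nu>0$, with probability at least $1-N^{-\nu}$ for
large $N$, we also have $|\lambda_j-\Lambda(\tau_j^-)|\le C\xi$ for all $j$ in
\textup{(1)}.
\end{theorem}

These are the main results of \cite{DWWZ}, namely Theorems 1.9 and 1.10 there,
with two differences. The first is the term $C\xi$ in parts (2), a necessary
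correction that we explain in Section~\ref{sec:cutoff}. The second is that at
the left edge \cite{DWWZ} assumes both $b>q^2$ and $b>q^2/I_1(q^2-1)$, and
expects the latter condition to be an artifact. Theorem~\ref{thm:left} confirms
this: for every $b>0$, the low-degree vertices of $V_2$ account for all the left
outliers.

\subsection{The number of outliers}
The sizes of the three sets are as in \cite[Theorem 1.12]{DWWZ}.

\begin{theorem}[Number of outliers]\label{thm:number}
Let $(\cP,b^\star)$ be $(\cR_1,r_1^\star)$, $(\cR_2,r_2^\star)$ or, if
$\gamma>1$, $(\cL,l_2^\star)$. With probability $1-o(1)$, the set $\cP$ is empty
if $b>b^\star$, and has $N^{1-b/b^\star+o(1)}$ elements if $b<b^\star$.
\end{theorem}

\subsection{Extension to weighted graphs}
Let $(W_{xy})_{x\in V_1,y\in V_2}$ be independent complex random variables,
independent of $G$, with $\E|W_{xy}|^2=1$ and $|W_{xy}|\le K$. They need not be
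centered. Put $W_{yx}=\overline{W_{xy}}$.

\begin{theorem}\label{thm:weights}
Parts \textup{(1)} and \textup{(2)} of Theorems~\ref{thm:right} and
\ref{thm:left} remain true if $Y_{xy}=A_{xy}W_{xy}/\sqrt d$ in \eqref{eq:model}.
\end{theorem}

This gives the right-edge half of the extension \cite[Theorem 1.14]{DWWZ}, with
the same correction. It gives the left-edge half for outliers whose predicted
location is bounded away from zero. For weighted outliers tending to zero we
claim only the bound on the squares.

\subsection{Related work}
For the non-bipartite Erd\H{o}s--R\'enyi graph, the correspondence between large
degrees and outliers at criticality is due to Alt, Ducatez and Knowles
\cite{ADK1,ADK2}. Tikhomirov and Youssef \cite{TY} independently treated the top
eigenvalues by a moment method. The proof in \cite{DWWZ} adapts \cite{ADK1,ADK2}
to the bipartite graph. It controls the growth of spheres, builds approximate
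eigenvectors from tridiagonal matrices, prunes the graph to separate them, and
excludes further outliers by combining a matrix inequality for each edge with a
delocalization estimate. The eigenvectors of the bipartite model were studied
recently by Alt and Wald \cite{AW}.

Several of our ingredients come from this literature. The columns of the map $Q$
in Section~\ref{sec:block} have the radial profile of the approximate
eigenvectors of \cite{ADK1,DWWZ}, and a block diagonal approximation, by
orthogonal projections, appears in \cite{ADK2,DWWZ}. Lemma~\ref{lem:graph}(3)
merges and extends their estimates on cycles and on atypical vertices in a ball.
Lemma~\ref{lem:rho} is a weak form of the non-backtracking bound of
Benaych-Georges, Bordenave and Knowles \cite{BBK} and of its bipartite version
\cite{DZ}. It is quoted in \cite{DWWZ}, and we include a short version of its
proof. The weighted Ihara--Bass formula is from \cite{WF,BBK}, and its use at
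the left edge is from \cite{BDH,DZ}. Following the negative eigenvalues of the
Bethe Hessian by continuity is familiar in community detection
\cite{SKZ,MRW,SZ}, and counting by inertia is a standard tool for spiked models;
see for example \cite{Sh}.

What we add is the use of a single forest grown from all atypical vertices, and
the observation that one non-orthogonal change of variables splits both $H$ and
the Bethe Hessian.

\subsection{Discussion of the cutoff}\label{sec:cutoff}
In \cite{DWWZ}, parts (2) are printed without the term $C\xi$. However, a vertex
that narrowly fails to belong to $\cR$ or $\cL$ still creates a singular value,
which may fall on either side of the cutoff $e_\pm\pm\xi^{1/4}$.
Appendix~\ref{app:cutoff} proves that, for parameters allowed in \cite{DWWZ},
both printed bounds fail with probability $1-o(1)$. The correction is of lower
order than the cutoff. In fact our proof gives an error $O(\xi)$ down to distance
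$C\xi^{1/3}$ from the bulk, well inside the cutoff; see \eqref{eq:location}.

\subsection{Notation}
Constants $C,c>0$ depend only on $\gamma,b,K,\nu$, and $N$ is large. We identify
a function on $V$, such as $t$, $\alpha$ or $\mu$, with a diagonal matrix. For
$T\subset V$, the coordinate projection is $P_T$ and the principal submatrix of
$M$ is $M_T$. The number of negative eigenvalues of a Hermitian matrix $M$ is
$n_-(M)$. It is the largest dimension of a subspace on which the form of $M$ is
negative definite. Hence it is unchanged by an invertible change of variables,
and does not increase when the form increases. The \emph{cycle rank}
$\operatorname{cyc}(\Gamma)$ of a connected graph is its number of edges, minus
its number of vertices, plus one.

\subsection{Organization}
Section~\ref{sec:emergence} deduces Theorems~\ref{thm:emergence} and
\ref{thm:number} from Theorems~\ref{thm:right} and \ref{thm:left}. The proof of
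the latter two is outlined in Section~\ref{sec:outline} and carried out in
Sections~\ref{sec:block}--\ref{sec:locations}. We allow weights there, so that
Theorem~\ref{thm:weights} is proved at the same time. The two probabilistic
lemmas that it uses are proved in Appendices~\ref{app:graph} and \ref{app:rho}.
Appendix~\ref{app:cutoff} is not used in any other proof.

\section{Proofs of Theorems \ref{thm:emergence} and \ref{thm:number}}
\label{sec:emergence}

In this section there are no weights.

\begin{lemma}\label{lem:tail}
Let $t_N\to t\in(-\mu_i,\infty)\setminus\{0\}$. Let $\mathcal N$ count the
$x\in V_i$ with $t_x\ge t_N$ if $t>0$, or with $t_x\le t_N$ if $t<0$. For some
$\nu>0$, with probability at least $1-N^{-\nu}$, we have $\mathcal N=0$ if
$bI_{\mu_i}(t)>1$, and
$\mathcal N=(1+o(1))\E\mathcal N=N^{1-bI_{\mu_i}(t)+o(1)}$ if $bI_{\mu_i}(t)<1$.
\end{lemma}

\begin{proof}
The degrees in $V_i$ are independent and binomial. In the tail under
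consideration the binomial probabilities decay geometrically. The tail is
therefore comparable to its first term, which is
$\exp(-d(I_{\mu_i}(t)+o(1)))$ by Stirling's formula. So $\mathcal N$ is binomial
with mean $N^{1-bI_{\mu_i}(t)+o(1)}$, and we apply Markov's or Chebyshev's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Apply Lemma~\ref{lem:tail} with $t_N=\Lambda^{-1}(e_\pm\pm\xi^{1/4})\to\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emergence}]
If $b<r_2^\star$, choose $t>1$ with $bI_{\mu_2}(t)<1$. Lemma~\ref{lem:tail} and
Theorem~\ref{thm:right}(1) give $\lambda_1\ge\Lambda(t)-C\xi$. If $b<l_2^\star$,
choose $t\in(-\mu_2,-1)$ with $bI_{\mu_2}(t)<1$, and obtain
$\lambda_m^2\le\Lambda(t)^2+C\xi$ in the same way.

If $b>r_2^\star$, then $\cR=\emptyset$ because $r_1^\star\le r_2^\star$, and so
$\lambda_1\le e_++o(1)$. If $b>l_2^\star$, then $\cL=\emptyset$ and
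$\lambda_m\ge e_--o(1)$. For the reverse inequalities we use the MP law, which
holds for independent standardized entries that are uniformly $o(\sqrt N)$
\cite[Theorem 3.10]{BS}. For fixed $\varepsilon>0$ it shows that the number of
$\lambda_j$ above $e_+-\varepsilon$, and the number below $e_-+\varepsilon$,
have expectation at least $c_\varepsilon N$. Replacing a row of $X$ changes each
number by at most one. By the bounded differences inequality, both are positive
outside an event of exponentially small probability. Now let $\varepsilon\to0$
slowly.
\end{proof}

\section{Outline for the proofs of Theorems \ref{thm:right} and \ref{thm:left}}
\label{sec:outline}

We count singular values instead of following eigenvectors. Taking a Schur
complement gives
\begin{equation}\label{eq:schur}
n_-\begin{bmatrix}z_1&-X\\-X^*&z_2\end{bmatrix}
=\#\{j:\lambda_j^2>z_1z_2\}\qquad(z_1>0,\ z_2\in\mathbb R),
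\end{equation}
and the same holds for any submatrix of $X$. Let $Z$ be the diagonal matrix
equal to $1$ on $V_1$ and to $E(s)$ on $V_2$. We need $n_-(Z-H)$, where $s>1$
corresponds to the right of the bulk and $s<-1$ to the left. Put
\[
\delta=\xi^{1/3},\qquad r=\lceil1/\delta\rceil,\qquad
S=\{x\in V:|t_x|>\delta\},\qquad T=V\setminus S .
\]
There are three steps.
\begin{enumerate}
\item A change of variables nearly splits $Z-H$ into $(Z-H)_T$ and a diagonal
matrix on $S$, whose entry at $x$ is a multiple of $s-t_x$
(Section~\ref{sec:block}).
\item The Bethe Hessian is close to a diagonal perturbation of $Z-H$ supported
on $S$, so it splits too, with the same block on $T$. Its inertia is known from
the Ihara--Bass formula. This determines the inertia of $(Z-H)_T$
(Section~\ref{sec:typical}).
\item It remains to count the signs of the numbers $s-t_x$
(Section~\ref{sec:locations}).
\end{enumerate}
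Randomness enters only through Lemmas~\ref{lem:graph} and \ref{lem:rho}. We work
on the event where both hold, and the remaining estimates are deterministic and
uniform in $s$.

\section{Approximate block diagonalization}\label{sec:block}

\subsection{A forest grown from the atypical vertices}
The next lemma, proved in Appendix~\ref{app:graph}, contains all that we need
about the geometry of $G$.

\begin{lemma}[Connected subgraphs]\label{lem:graph}
With very high probability:
\begin{enumerate}
\item every degree is at most $Cd$;
\item $|S|\le N\ee^{-c\delta^2d}$;
\item every connected subgraph $\Gamma\subset G$ with $k\le d^3$ vertices
satisfies
\begin{equation}\label{eq:connected}
\operatorname{cyc}(\Gamma)+\sum_{x\in\Gamma}t_x^2\le C(1+\xi^2k).
\end{equation}
\end{enumerate}
\end{lemma}

Let $S_k$ be the set of vertices at distance $k$ from $S$, and let
$U=S_0\cup\dots\cup S_r$. For $1\le k\le r+1$, give each vertex of $S_k$ a
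\emph{parent}, chosen among its neighbors in $S_{k-1}$. This defines a forest
whose roots are the points of $S$. Call an edge of $G$ \emph{extra} if it meets
$U$ and is not in the forest. Define
\[
F_{yx}=Y_{yx}\mathbf 1\{x\text{ is the parent of }y\},\qquad
J_{yx}=Y_{yx}\mathbf 1\{xy\text{ is extra}\}.
\]
Then
\begin{equation}\label{eq:split}
YP_U=(F+F^*+J)P_U .
\end{equation}
The columns of $F$, and those of each power of $F$, have disjoint supports. In
particular $\beta=F^*F$ is diagonal, and $\beta_x\le\alpha_x$. Let
$\hat t_x=\max(|t_x|,\delta)$.

\begin{lemma}[Error bounds]\label{lem:forest}
We have $\|F^k\|\le C$ for $k\le r+1$, and
\[
\|tF\|+\|JF\|+\|(\alpha-\beta)P_U\|+\|\hat tJ\hat t\|+\|(\E Y)P_U\|\le C\xi .
\]
\end{lemma}

\begin{proof}
Every child lies in $T$. Along a line of descent, $\beta$ is therefore at most
$C$ at the first vertex, and then alternately at most $\mu_1+\delta$ and
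$\mu_2+\delta$. Since $\mu_1\mu_2=1$, each column of $F^k$ has squared norm at
most $C(1+C\delta)^k\le C$. Applying \eqref{eq:connected} to a vertex and its
children, we see that each column of $tF$ has squared norm at most
$C(1+\xi^2d)/d\le C\xi^2$.

Next we claim that, for every $x\in V$,
\begin{equation}\label{eq:extra}
\text{at most $C\delta^{-2}$ extra edges meet $x$ or a neighbor of $x$.}
\end{equation}
Let $k\le Cd^2$ be their number. Form a connected graph $\Gamma$ from these
edges, the forest paths from their endpoints to $S$, and the edges of $G$
joining $x$ to those endpoints. It has at most $1+2k(r+2)\le d^3$ vertices. If
the paths reach $h$ distinct roots, they form $h$ trees, so the $k$ extra edges
force $\operatorname{cyc}(\Gamma)\ge k-h$. Each root has $t^2>\delta^2$. Hence
\[
\delta^2k\le\operatorname{cyc}(\Gamma)+\delta^2h\le C(1+\xi^2rk).
\]
As $\xi^2r=O(\delta^5)$, this proves \eqref{eq:extra}.

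By \eqref{eq:extra}, all absolute row and column sums of $JF$ are at most
$C\delta^{-2}/d\le C\xi$, which bounds $\|JF\|$. The same bound holds for
$\alpha_x-\beta_x$ when $x\in U$, since only the extra edges and the edge to the
parent contribute to it. For the star of extra edges at any $x\in V$,
\eqref{eq:connected} and \eqref{eq:extra} give
$\sum_y\hat t_y^2\le\sum_y(t_y^2+\delta^2)\le C$. So $J\hat t^2$ has absolute
row sums at most $C/\sqrt d$. It is similar to the Hermitian matrix
$\hat tJ\hat t$, whose norm is thus at most $C\xi$.

Finally, $\delta^2d=\delta^{-4}\log d$, so $|U|\le|S|(Cd)^r\le N/d^2$. The
squared Hilbert--Schmidt norm of $(\E Y)P_U$ is at most $N|U|p^2/d\le C/d$.
\end{proof}

\subsection{The change of variables}
Fix a constant $C_0\ge2+\max_x|t_x|$. Call $s\in\mathbb R$ \emph{admissible} if
$1+\sqrt\delta\le|s|\le C_0$, where negative $s$ is allowed only if $\gamma>1$.
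For such $s$ set
\[
\theta=|s|-1,\qquad g_1=\frac{s+\mu_1}{s},\qquad g_2=\frac1{s+\mu_1}.
\]
Then $c\le|g_i|\le C$, $g_1>0$, and $g_2$ has the sign of $s$. Let $g$ be equal
to $g_i$ on $V_i$, and let $\tg$ be $g$ with its two values exchanged. Direct
computation gives
\[
g\tg=s^{-1},\qquad Z=g^{-1}+\tg\mu,\qquad gF=F\tg,\qquad (gF)^2=s^{-1}F^2 .
\]
For a vector $a$ supported on $S$, define
\[
a_k=(gF)^ka,\qquad Qa=a_0+a_1+\dots+a_r .
\]
The vector $a_k$ is supported on $S_k$. In particular $Qa$ agrees with $a$ on
$S$. Every $v\in\mathbb C^V$ is therefore uniquely of the form $v=Qa+w$, with
$a=P_Sv$ and $w$ supported on $T$.

\begin{proposition}[Block diagonalization]\label{prop:block}
For admissible $s$ and $v=Qa+w$, we have $\|Qa\|^2\le C\theta^{-1}\|a\|^2$ and
\[
\ip{v}{(Z-H)v}=\sum_{x\in S}
\Big[\tg_x(s-t_x)+O\Big(\frac{\xi}{\theta}+\frac{\xi}{t_x^2}\Big)\Big]|a_x|^2
+\ip{w}{(Z-H)w}+O(\delta)\|w\|^2 .
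\]
\end{proposition}

\begin{proof}
The $a_k$ are orthogonal, and $\|a_k\|\le C|s|^{-k/2}\|a\|$ by
Lemma~\ref{lem:forest}. This gives the bound on $\|Qa\|$. We have
$Fa_k=g^{-1}a_{k+1}$, $F^*a_{k+1}=\tg\beta a_k$ and $F^*a_0=0$. Summing over $k$,
\begin{equation}\label{eq:telescope}
(Z-F-F^*)Qa=s\tg a+\tg(\mu-\beta)Qa+\tg\beta a_r-g^{-1}a_{r+1}.
\end{equation}
The last two terms are $O(\xi\|a\|)$, because
$|s|^{-r/2}\le\ee^{-c/\sqrt\delta}\le\xi$. On $U$ we have $\mu-\beta=-t+O(\xi)$.
Moreover $Qa-a=F\tg(Qa-a_r)$, so Lemma~\ref{lem:forest} gives
\begin{equation}\label{eq:offroot}
\|t(Qa-a)\|+\|J(Qa-a)\|\le C\xi\|Qa\| .
\end{equation}
Using \eqref{eq:split} and the bound on $(\E Y)P_U$, we arrive at
\[
(Z-H)Qa=\tg(s-t)a-Ja+O(\xi\|Qa\|).
\]
Insert this into
\[
\ip{v}{(Z-H)v}-\ip{w}{(Z-H)w}=\operatorname{Re}\ip{Qa+2w}{(Z-H)Qa}.
\]
By \eqref{eq:offroot}, the right side equals
\[
\ip{a}{\tg(s-t)a}-\operatorname{Re}\ip{a+2w}{Ja}
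+O\big(\xi\|Qa\|^2+\xi\|w\|^2\big).
\]
Since $\|\hat tJ\hat t\|\le C\xi$, the middle term is
$O(\xi\|\hat t^{-1}a\|^2+\xi\delta^{-2}\|w\|^2)$. As $\xi\delta^{-2}=\delta$,
the proof is complete.
\end{proof}

\section{Bounding the singular values on the typical vertices}\label{sec:typical}

\subsection{Inertia via the non-backtracking operator}
The non-backtracking operator of $H$ acts on functions $f$ of the ordered pairs
$(x,y)$ lying on opposite sides of $V$, by
\[
(Bf)_{xy}=\sum_{z\ne x}H_{yz}f_{yz}.
\]
The following bound on its spectral radius is proved in Appendix~\ref{app:rho}.

\begin{lemma}\label{lem:rho}
With very high probability, $\rho(B)\le1+Cd^{-1/4}$.
\end{lemma}

\begin{lemma}[Inertia of the Bethe Hessian]\label{lem:bethe}
For admissible $s$ there is a Hermitian matrix $M$ with $n_-(M)=n_-(g)$ and
$\|M-(Z-H+\tg t)\|\le C\xi$.
\end{lemma}

\begin{proof}
Put $\Delta_{xy}=1-g_1g_2|H_{xy}|^2=1+O(1/d)$, and define $M=M(g)$ by
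\[
M_{xx}=\frac1{g_x}+\tg_x\sum_y\frac{|H_{xy}|^2}{\Delta_{xy}},\qquad
M_{xy}=-\frac{H_{xy}}{\Delta_{xy}}\quad(x\ne y).
\]
We have $|H_{xy}|\le2K/\sqrt d$ and $\sum_y|H_{xy}|^2=\alpha_x+O(1/d)\le C$.
Hence $M$ differs from $g^{-1}+\tg\alpha-H=Z-H+\tg t$ by a Hermitian matrix with
absolute row sums $O(d^{-1/2})$.

Suppose that $Mv=0$, and set $f_{xy}=(v_y-g_yH_{yx}v_x)/\Delta_{xy}$. The
equation $Mv=0$ reads $v_y=g_y\sum_zH_{yz}f_{yz}$, while the definition of $f$
gives $v_y=f_{xy}+g_yH_{yx}f_{yx}$. Thus $f_{xy}=g_y(Bf)_{xy}$, and iterating
once, $f=g_1g_2B^2f$. By Lemma~\ref{lem:rho},
$|g_1g_2|\rho(B)^2\le\rho(B)^2/(1+\sqrt\delta)<1$. So $f=0$, and then $v=0$.

The same argument shows that $uM(ug)$ is invertible for all $0<u\le1$. Its
inertia is therefore constant in $u$, and it tends to $g^{-1}$ as $u\to0$.
\end{proof}

\subsection{The block on $T$}
Let $X_T$ be the submatrix of $X$ whose rows and columns lie in $T$.

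\begin{proposition}\label{prop:typical}
All eigenvalues of $X_T^*X_T$ lie in $[e_-^2-C\delta,\ e_+^2+C\delta]$.
\end{proposition}

\begin{proof}
Take $s=\pm(1+\sqrt\delta)$, so that $E(s)=e_\pm^2+O(\delta)$. (For $\gamma=1$
the lower bound is trivial, and we use only the plus sign.) For $v=Qa+w$ we have
$\ip{v}{\tg tv}=\ip{a}{\tg ta}+O(\delta\|v\|^2)$, since $v=a$ on $S$ and
$|t|\le\delta$ on $T$. Also $\|v\|^2\le C\delta^{-1/2}\|a\|^2+2\|w\|^2$.
Proposition~\ref{prop:block} and Lemma~\ref{lem:bethe} now give
\[
\ip{v}{Mv}=\ip{a}{g^{-1}a}+O(\sqrt\delta)\|a\|^2
+\ip{w}{(Z-H)w}+O(\delta)\|w\|^2 .
\]
The error in $a$ does not affect the signs of $g^{-1}$. Subtracting $n_-(g_S)$
from $n_-(M)=n_-(g)$, we obtain
\[
n_-\big((Z-H)_T+C\delta\big)\le n_-(g_T)\le n_-\big((Z-H)_T-C\delta\big).
\]
If $s>0$, the middle term is $0$. By the first inequality and \eqref{eq:schur},
no eigenvalue of $X_T^*X_T$ exceeds $(1+C\delta)(E(s)+C\delta)$. If $s<0$, the
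middle term is $|T\cap V_2|$. By the second inequality, every eigenvalue exceeds
$(1-C\delta)(E(s)-C\delta)$.
\end{proof}

\section{Locating the outlier singular values}\label{sec:locations}

\subsection{The counting function}
Write $V^s=V$ if $s>0$, and $V^s=V_2$ if $s<0$.

\begin{proposition}\label{prop:count}
There are constants $C_1,C_2\ge1$ such that, for admissible $s$ with
$\theta\ge C_1\sqrt\delta$ and for $\eta=C_2\xi/\theta$,
\[
\#\{x\in V^s:t_x>s+\eta\}\ \le\ \#\{j:\lambda_j^2>E(s)\}\ \le\
\#\{x\in V^s:t_x\ge s-\eta\}.
\]
\end{proposition}

\begin{proof}
The middle term is $n_-(Z-H)$. Proposition~\ref{prop:block} places the form of
$Z-H$ between two block diagonal forms, and we count their negative eigenvalues.

The blocks on $T$ are $(Z-H)_T\pm C\delta$. The distance from $E(s)$ to
$[e_-^2,e_+^2]$ is $\theta^2/|s|\ge C_1^2\delta/C_0$. For large $C_1$,
Proposition~\ref{prop:typical} and \eqref{eq:schur} show that both blocks have
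no negative eigenvalue if $s>0$, and exactly $|T\cap V_2|$ if $s<0$. This is
also the number of vertices of $T$ in each of the two outer sets.

The blocks on $S$ are diagonal, with entries
$\tg_x(s-t_x)\pm C\xi(\theta^{-1}+t_x^{-2})$. If $|t_x|\ge1/2$, the error is
$O(\xi/\theta)$. If $\delta<|t_x|<1/2$, it is $o(1)$, while $|s-t_x|\ge1/2$. For
large $C_2$, both entries thus have the sign of $\tg_x(s-t_x)$ whenever
$|s-t_x|>\eta$. On $V^s$ we have $\tg_x>0$, so they are negative if $t_x>s+\eta$
and positive if $t_x<s-\eta$. In the remaining case, $s<0$ and $x\in V_1$. Then
$\tg_x<0$ and $t_x-s\ge1-\mu_1>\eta$, so both entries are positive.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:right}, \ref{thm:left} and
\ref{thm:weights}}
Fix $j\le m$ and a sign $\sigma$, with $\sigma=+$ for the right edge and
$\sigma=-$ for the left. Put $\tau=\tau_j^\sigma$. For $s$ of sign $\sigma$,
Proposition~\ref{prop:count} says that
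\begin{equation}\label{eq:implications}
\tau>s+\eta\ \Longrightarrow\ \lambda_j^2>E(s),\qquad\qquad
\tau<s-\eta\ \Longrightarrow\ \lambda_j^2\le E(s).
\end{equation}
Let $\kappa=\sigma\tau-1$. Suppose first that $\kappa\ge2C_1\sqrt\delta$, and
apply \eqref{eq:implications} at the two points $s=\tau\pm3C_2\xi/\kappa$. Since
$\xi/\kappa=o(\kappa)$, we have $\kappa/2\le\theta\le2\kappa$ at and between
these points. Hence $\eta<|s-\tau|$ at both points, and
$0\le E'\le2\theta\le4\kappa$ between them. This gives
\begin{equation}\label{eq:location}
|\lambda_j^2-\Lambda(\tau_j^\sigma)^2|\le12C_2\,\xi
\qquad\text{if }\sigma\tau_j^\sigma\ge1+2C_1\sqrt\delta .
\end{equation}
Otherwise apply \eqref{eq:implications} at $s=\sigma(1+3C_1\sqrt\delta)$, where
$\eta=o(\sqrt\delta)$. This gives
\begin{equation}\label{eq:rest}
\sigma(\lambda_j^2-e_\sigma^2)\le C\delta
\qquad\text{if }\sigma\tau_j^\sigma<1+2C_1\sqrt\delta .
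\end{equation}

Every $x\in\cR\cup\cL$ has $|t_x|-1\ge c\xi^{1/8}\gg\sqrt\delta$, and
$|\cR|\le|S|<m$. So the indices in parts (1) are covered by \eqref{eq:location};
at the right edge we divide by $\lambda_j+\Lambda(\tau_j^+)\ge2$. An index in
parts (2) is covered either by \eqref{eq:rest}, where $\delta=o(\xi^{1/4})$, or
by \eqref{eq:location} with
$\sigma(\Lambda(\tau_j^\sigma)-e_\sigma)<\xi^{1/4}$. Since $e_\sigma>0$, in both
cases $\sigma(\lambda_j-e_\sigma)\le\xi^{1/4}+C\xi$.

It remains to prove the last assertion of Theorem~\ref{thm:left}. As
$t\downarrow-\mu_2$ we have $I_{\mu_2}(t)\to q^2$. If $b>q^{-2}$, we can
therefore fix $t\in(-\mu_2,-1)$ with $bI_{\mu_2}(t)>1$. By Lemma~\ref{lem:tail},
with probability at least $1-N^{-\nu}$ we have $\Lambda(t_x)\ge\Lambda(t)>0$ for
all $x\in\cL$. Dividing \eqref{eq:location} by $\lambda_j+\Lambda(\tau_j^-)$
finishes the proof. \qed

\appendix

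\section{Deferred proof in Section \ref{sec:block}}\label{app:graph}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Part (1) follows from Chernoff's inequality and a union bound. For $x\in V$ and
$V'\subset V$, let $\zeta_x=\sum_{y\in V'}(|Y_{xy}|^2-\E|Y_{xy}|^2)$. The
summands are $O(1/d)$ and the variance is $O(1/d)$, so Bernstein's inequality
gives
\begin{equation}\label{eq:bernstein}
\P(|\zeta_x|>u)\le2\ee^{-cdu^2}\quad(0\le u\le1),\qquad\text{and hence}\qquad
\E\,\ee^{(c/2)d\min(\zeta_x^2,1)}\le C .
\end{equation}
Taking $V'=V$, we get $\P(x\in S)\le\pi:=2\ee^{-c\delta^2d/4}=N^{-o(1)}$. The
events $\{x\in S\}$ are independent within $V_i$, so Hoeffding's inequality
gives $\P(|S\cap V_i|>2\pi N)\le\ee^{-2\pi^2N}$. This proves (2).

For (3), fix $k\le d^3$ and let $h=\lceil C'(1+\xi^2k)\rceil$ with $C'$ large.
Consider a tree on $k$ vertices of $V$, and let $V'$ consist of the other
vertices. The variables $\zeta_x$, for $x$ in the tree, are independent of each
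other and of the edges among its vertices. Call the tree \emph{bad} if it lies
in $G$ and either $G$ has at least $h$ further edges among its vertices, or
$\sum_x\min(\zeta_x^2,1)\ge h$. By \eqref{eq:bernstein}, and since
$k^2p\le N^{-1/2}=\ee^{-d/(2b)}$, this has probability at most
\[
p^{k-1}\big((k^2p)^h+C^k\ee^{-cdh}\big)\le2p^{k-1}C^k\ee^{-cdh}.
\]
There are $\binom Nk k^{k-2}\le(\ee N)^k$ trees, and
$dh\ge C'(b\log N+k\log d)$. So the probability that one of them is bad is at
most $N(Cd)^k\ee^{-cdh}\le N^{-\nu-1}$. We sum this over $k$.

Suppose now that (1) holds and that no tree is bad. Taking a spanning tree of
$\Gamma$, we get $\operatorname{cyc}(\Gamma)\le h$. Let $k_x\le Cd$ be the
number of $G$-neighbors of $x$ among the vertices of $\Gamma$. Then
$\sum_{x\in\Gamma}k_x\le2(k+h)$ and $|t_x-\zeta_x|\le C(1+k_x)/d$. In particular
$|\zeta_x|\le C$, and
\[
\sum_{x\in\Gamma}t_x^2\le C\sum_{x\in\Gamma}\min(\zeta_x^2,1)+\frac{C(k+h)}{d}
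\le Ch. \qedhere
\]
\end{proof}

\section{Deferred proof in Section \ref{sec:typical}}\label{app:rho}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
We use the trace method of \cite{BBK,DZ}, in which crude counting suffices here
because $d\asymp\log N$. Let $\ell=\lceil d^{5/4}\rceil$. Expanding
$\rho(B)^{2\ell}\le\operatorname{tr}B^\ell(B^\ell)^*$ gives
\[
\E\rho(B)^{2\ell}\le N\sum\Big|\E\prod_{i=1}^{2\ell}H_{x_{i-1}x_i}\Big|.
\]
The sum is over closed walks $x_0,\dots,x_{2\ell}=x_0$ in the complete bipartite
graph such that $x_{i-1}\ne x_{i+1}$ for $0<i<2\ell$, $i\ne\ell$. Only walks
that use each of their edges at least twice contribute.

Let the graph $\Gamma$ traced by such a walk have $k\le\ell$ edges and $v_i$
vertices in $V_i$, and put $h=k-v_1-v_2+2\in[1,\ell]$. Only $x_0$ and $x_\ell$
can be leaves of $\Gamma$, and $\sum(\deg-2)=2h-4$. Therefore
\[
\sum(\deg-2)_+\le2h-2,\qquad\sum|\deg-2|\le2h .
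\]
So all degrees are at most $2h$, and at most $6h$ edges meet a \emph{branch
vertex}, that is, a vertex of degree at least $3$. Since the degrees on each
side add up to $k$, we also have $|v_1-v_2|\le h$. We count in three stages.

\emph{Graphs.} Delete the edges at branch vertices, or one edge if $\Gamma$ is a
cycle. What remains is a union of at most $6h+1$ disjoint paths. Up to
isomorphism, $\Gamma$ is determined by their lengths and by the endpoints of the
deleted edges. So for each $h$ there are at most $\ell^{Ch}$ bipartite graphs.

\emph{Walks on a given graph.} The step from $x_i$ is forced unless
$i\in\{0,\ell\}$ or $x_i$ is a branch vertex. As every edge is used at least
twice, the edges at branch vertices are used at most $12h+2(\ell-k)$ times in
total. Hence there are at most
$(\ell+1)(2h)^{14h+2(\ell-k)}\le\ell^{Ch}(2h)^{2(\ell-k)}$ walks.

\emph{Labels and moments.} The graph has at most
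$n^{v_1}m^{v_2}\le\gamma^h(mn)^{(k+2-h)/2}$ embeddings. Since
$\E|H_{xy}|^2\le(mn)^{-1/2}$ and $|H_{xy}|\le2K/\sqrt d$, each embedded walk
contributes at most $(mn)^{-k/2}(2K/\sqrt d)^{2(\ell-k)}$.

Multiply these bounds, and use $u^{2(\ell-k)}\le\ee^{2\ell u}$ with
$u=4Kh/\sqrt d$. We find
\[
\E\rho(B)^{2\ell}\le
N^3\sum_{h\ge1}\Big(\frac{\ell^C\ee^{8K\ell/\sqrt d}}{N}\Big)^h\le N^3,
\]
because $\ell/\sqrt d=o(\log N)$. By Markov's inequality,
$\rho(B)\le N^{(3+\nu)/(2\ell)}=1+O(d^{-1/4})$ with probability at least
$1-N^{-\nu}$.
\end{proof}

\section{The cutoff needs an error term}\label{app:cutoff}

Degree fluctuations push the outliers outward by an amount of order $1/d$;
compare the edge shift in \cite{HLS}. Near the bulk, this exceeds the spacing of
the values $\Lambda(t_x)$. We make this precise for one choice of parameters,
which satisfies all the assumptions of \cite{DWWZ}.

\begin{proposition}
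In the unweighted model with $q^2=100$ and $b=150$, with probability $1-o(1)$,
\[
\lambda_{|\cR|+1}>e_++\xi^{1/4}\qquad\text{and}\qquad
\lambda_{m-|\cL|}<e_--\xi^{1/4}.
\]
\end{proposition}

\begin{proof}
Fix a sign $\sigma$, and define $s$ by $\Lambda(s)=e_\sigma+\sigma\xi^{1/4}$, so
that $\theta\asymp\xi^{1/8}$. Let
\[
\cP=\{x\in V_2:\sigma(t_x-s)\ge0\},\qquad
\cP'=\{x\in V_2:\sigma(t_x-s)\ge-1/d\}.
\]
The second set allows one more value of the degree. Here
$bI_{\mu_2}(\pm1)\in(0.7,0.8)$, $bI_{\mu_2}(\pm2)>1$ and $bI_{\mu_1}(1)>1$. By
Lemma~\ref{lem:tail} and the geometric decay in its proof, the following hold
with probability $1-o(1)$. The set $\cP$ is nonempty and equals $\cR$ or $\cL$,
according to $\sigma$. We have $(1+c)|\cP|\le|\cP'|\le N^{1/3}$. Finally
$|t_x|\le2$ on $V_2$, and so $\|E(s)-X^*X\|\le5$ by Theorems~\ref{thm:right} and
\ref{thm:left}. It suffices to find a subspace of dimension $(1-o(1))|\cP'|$ on
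which $\sigma(X^*X-E(s))$ is positive definite.

Fix $x\in V_2$ and condition on its degree, with $x\in\cP'$ and $|t_x|\le2$. The
estimates below are uniform in this degree. The ball of radius $2r+3$ about $x$
has expected size $N^{o(1)}$. Breadth-first exploration therefore couples it,
with failure probability $o(1)$, to the tree in which each vertex $y\ne x$
independently has a Poisson$(\mu_yd)$ number $d\beta_y$ of children. A union
bound shows that, with probability $1-o(1)$, no other point of $\cP'$ lies
within distance $2r+2$ of $x$.

Form $v=Q\mathbf 1_x=\sum_{k\le r}a_k$ on this tree, with $x$ as the only root.
Put $\phi_x=0$ and $\phi_y=\tg_y(\mu_y-\beta_y)v_y$ for $y\ne x$. Write
$v_i,\phi_i$ for the restrictions to $V_i$. By \eqref{eq:telescope},
\begin{equation}\label{eq:tree}
(Z-Y)v=g_1(s-t_x)\mathbf 1_x+\phi
\end{equation}
up to a vector of expected squared norm $O(|s|^{-r})$. This is smaller than any
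power of $1/d$, and we omit it.

Let $\omega_k=\E\|a_k\|^2$. Then $\omega_{k+2}=s^{-2}\omega_k$ for $k\ge1$, and
$\omega_{k+1}=g_1^2\mu_2\omega_k\ge98\,\omega_k$ for even $k\ge2$. Thus
$\Omega=\omega_2+\omega_4+\cdots\asymp1/\theta$ tends to infinity. At depth $k$
the value $v_y$ is deterministic, with $v_y^2=O(d^{-k})$. Given the tree to
depth $k$, the $\phi_y$ at that depth are independent and centered. The sum of
their squares has mean $\omega_{k+1}/d$. Its relative variance is $O(1/d)$,
because the same is true of the size of the generation, whose mean is at least
$cd$. Hence, in probability,
\[
\|\phi_1\|^2=(1+o(1))\,\Omega/d,\qquad \|\phi_2\|^2\ge(98-o(1))\,\Omega/d .
\]
The sums $\ip{v}{\phi}$ and
$\ip{\phi}{Y\phi}=2d^{-1/2}\sum_y\phi_y\phi_{\mathrm{parent}(y)}$ have
orthogonal terms and second moments $O(d^{-2})$. So both are $o(\Omega/d)$ in
probability. Also $\|v\|^2+\|\phi\|^2\le d$ with probability $1-o(1)$. Call $x$
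\emph{good} if the coupling succeeds and all these properties hold. By Markov's
inequality, with probability $1-o(1)$ all but $o(|\cP'|)$ points of $\cP'$ are
good.

Let $\widetilde X$ be the upper right block of $Y$, and let
$D=E(s)-\widetilde X^*\widetilde X$. On vectors with at most $N^{1/2}$ nonzero
entries, the forms of $D$ and $E(s)-X^*X$ differ by at most $N^{-1/5}$ times the
squared norm. For good $x$, the two components of \eqref{eq:tree} give
\[
\widetilde Xv_2=v_1-\phi_1,\qquad
Dv_2=g_1(s-t_x)\mathbf 1_x+\phi_2+\widetilde X^*\phi_1 .
\]
For $\psi_x=v_2+\varepsilon\phi_2$ it follows that
\[
\ip{\psi_x}{D\psi_x}=g_1(s-t_x)-\|\phi_1\|^2+2\varepsilon\|\phi_2\|^2
+\varepsilon^2\ip{\phi_2}{D\phi_2}+o(\Omega/d).
\]
If $\sigma=+$, take $\varepsilon=0$. The right side is then at most
$-(1-o(1))\Omega/d$. If $\sigma=-$, take $\varepsilon=1/5$. The right side is
then at least $(98/5-1-o(1))\Omega/d$. In both cases
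$-\sigma\ip{\psi_x}{D\psi_x}\ge d^{-2}\|\psi_x\|^2$, and $\psi_x\ne0$.

For distinct good $x$, the vectors $\psi_x$ have disjoint supports, and so do
the vectors $\widetilde X\psi_x$. The last inequality therefore holds on their
span. This span is supported on at most $N^{1/3}(Cd)^r\le N^{1/2}$ vertices, so
$\sigma(X^*X-E(s))$ is positive definite on it.
\end{proof}

\end{document}
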